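\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inverse scattering at fixed energy for potentials with power decay
in an Aharonov--Bohm field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Schr\"odinger operators on $\R^2$ with an Aharonov--Bohm solenoid of flux
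$2\pi\alpha$ and a real bounded electric potential $V$. For $\alpha=0$, Grinevich and
Novikov showed that the scattering matrix at one energy does not determine $V$, even in
the Schwartz class. We prove that this obstruction disappears as soon as
$2\alpha\notin\Z$: the scattering matrix at any single positive energy then determines
every potential with a sufficiently fast power decay. No symmetry, smallness or
smoothness is assumed. The proof rests on a Carleman estimate in parabolic coordinates,
in which the real and imaginary parts of the wave function carry opposite weights.

\vspace{0.5cm}
\noindent\textit{Keywords}. Inverse scattering, fixed energy, Aharonov--Bohm effect,
transparent potentials, Carleman estimates.\\
\textit{2020 Mathematics Subject Classification}. Primaries 81U40, 35P25; Secondary 35R30.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}

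This paper deals with the inverse scattering problem at fixed energy for a charged
particle in the plane, which moves in an electric potential $V$ and in the field of an
infinitely thin solenoid. Without the solenoid the problem has a well-known obstruction.
In the Born approximation, the scattering matrix at energy $E$ sees the Fourier transform
of $V$ only in the disc of radius $2\sqrt E$. The classical uniqueness theorems therefore
assume exponential decay, which makes this Fourier transform analytic. The obstruction
survives in the nonlinear problem: Grinevich and Novikov \cite{GN} constructed nonzero
real Schwartz potentials which are \emph{transparent}, that is, whose scattering matrix
at a given energy is the free one.

Gobin \cite{Go} studied the fixed energy problem in the presence of a magnetic flux, for
radial and compactly supported fields outside a disc. There the flux is a difficulty to
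be overcome. We ask whether it can be a source of information:
\begin{center}
\emph{In the presence of a magnetic flux, does the scattering matrix at one energy
determine a potential which has no symmetry and decays only like a power of $|x|$?}
\end{center}
We show that it does, for every flux $2\pi\alpha$ with $2\alpha\notin\Z$, however small.

The Complex Angular Momentum method used in \cite{DN,Go} suggests why this may be so.
For a radial potential at energy $1$, the phase shifts are given in the Born
approximation by values of
\[ \Phi(\nu)=-\frac\pi2\int_0^\infty V(r)J_\nu(r)^2\,r\,dr .\]
This function is holomorphic and $O(e^{\pi|\Im\nu|})$ in $\Re\nu>0$. Without flux it is
known at the integers. This just fails to determine it, as the function $\sin\pi\nu$
shows. With flux it is known at the points $|l-\alpha|$, $l\in\Z$. If $2\alpha\notin\Z$
these are twice as dense, and they do determine it. For a large non-radial potential
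this argument is not available, and our proof does not use it. We use the flux instead
to build solutions of polynomial growth which behave, on a large disc, like complex
geometrical optics solutions of arbitrarily high frequency.

\subsection{Description of the framework}

For $\alpha\in\R$ we put $D=-i\nabla$ and
\[ A_\alpha(x)=\alpha\,\frac{(-x_2,x_1)}{|x|^2},\qquad
   H_{\alpha,V}=(D-A_\alpha)^2+V ,\]
and we take the Friedrichs extension from $C_0^\infty(\R^2\setminus\{0\})$. We write
$(r,\theta)$ for polar coordinates, $\jp{x}=(1+|x|^2)^{1/2}$ and
$L^2_s=\jp{x}^{-s}L^2(\R^2)$.

\begin{definition}
The class $\mathcal C$ consists of the real measurable functions $V$ on $\R^2$ such that
$\jp{x}^{100}V$ is bounded.
\end{definition}

A dilation preserves $\alpha$ and $\mathcal C$ and reduces any energy $E>0$ to $E=1$, so
we work at energy $1$. Differential equations are understood away from the origin. We
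call $u\in L^2_{\rm loc}(\R^2)$ \emph{regular} if $(D-A_\alpha)u$ is locally square
integrable up to the origin. This is the boundary condition of the Friedrichs extension.
The following facts are the standard stationary scattering theory for these operators,
see \cite{Ru,GY,IT,EIO}.

\begin{prop}\label{stat}
Let $V\in\mathcal C$, $f\in L^2_1$ and $b_-\in L^2(\Sp^1)$. There is a unique regular
solution of $(H_{\alpha,V}-1)u=f$ such that, for some $b_+\in L^2(\Sp^1)$, the function
$u_\infty=r^{-1/2}(e^{-ir}b_-+e^{ir}b_+)$ satisfies
\[ \lim_{T\to\infty}\frac1T\int_{1<|x|<T}
   \big(|u-u_\infty|^2+|\partial_r(u-u_\infty)|^2\big)\,dx=0 .\]
For $f=0$ the map $b_-\mapsto b_+$ is unitary.
\end{prop}

The solutions with $f=0$ are the \emph{scattering solutions}. We denote the unitary map
$b_-\mapsto b_+$ by $S_{\alpha,V}(1)$, and its analogue at energy $E$ by
$S_{\alpha,V}(E)$. It is the usual scattering matrix, up to the antipodal map of $\Sp^1$
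and a constant factor.

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Let $\alpha\in\R$ with $2\alpha\notin\Z$, and let $V,\tilde V\in\mathcal C$. Assume that
\[ S_{\alpha,V}(E)=S_{\alpha,\tilde V}(E) \]
for one energy $E>0$. Then $V=\tilde V$ almost everywhere.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Taking $\tilde V=0$, we see that no nonzero potential of $\mathcal C$ is
transparent in the presence of such a solenoid. In particular the potentials of
\cite{GN} become visible, and are identified, when an arbitrarily weak solenoid is
placed at any point of the plane.
\item A condition on the flux is necessary. If $\alpha\in\Z$, a gauge transformation
removes $A_\alpha$ and the conclusion is false by \cite{GN}. If $\alpha\in\frac12+\Z$
and $V$ is radial, the partial wave operators are those of the three-dimensional
problem. The derivative of $V\mapsto S_{\alpha,V}(1)$ at $0$ then vanishes on every
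radial Schwartz function whose three-dimensional Fourier transform is zero in the ball
of radius $2$. We do not study this case further.
\item Since $S_{\alpha,V}(E)-S_{\alpha,0}(E)$ is compact, the data also determine
$\alpha$ modulo $2$, see \cite{Ru,RY}.
\item The exponent $100$ has not been optimized, and we do not reach all short-range
potentials. We do not allow an obstacle of positive radius or an unknown smooth magnetic
field, so Theorem \ref{main} does not contain the result of \cite{Go}.
\end{enumerate}
\end{remark}

\noindent
We now compare Theorem \ref{main} with earlier work.
\begin{itemize}
\item {\it Fixed energy in dimension $n\ge3$.} Exponentially decaying potentials are
determined at one energy \cite{No2,UV}, and so are exponentially decaying magnetic
fields \cite{ER,PSU}. For potentials with an expansion in homogeneous terms one can
recover this expansion \cite{WY}, which gives no information on a Schwartz remainder.
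Slowly decaying transparent potentials go back to Newton and Sabatier, see \cite{Sa}.
\item {\it Fixed energy in dimension two.} Uniqueness was proved by Novikov \cite{No1}
for small exponentially decaying potentials, by Bukhgeim \cite{Bu} for compactly
supported ones, and by Guillarmou, Salo and Tzou \cite{GST} for potentials decaying
faster than every Gaussian. The recent papers \cite{CW,Fe} treat $L^p$ potentials,
$p>1$, on bounded domains. Radial problems are studied in \cite{DN,Go}.
\item {\it Inverse scattering with an Aharonov--Bohm flux.} The results of
\cite{Ni,We,EIO} need no symmetry, but they use the scattering operator at arbitrarily
high energies.
\end{itemize}
We know of no earlier theorem in Euclidean space, with or without a magnetic field, in
which one energy determines an arbitrary Schwartz potential.

\subsection{Overview of the proof}

The proof has four steps.

\medskip\noindent
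\underline{Step 1:} We cut the plane along a half-line, remove $A_\alpha$ by a gauge
transformation, and use parabolic coordinates $\zeta=\xi+i\eta$. We give the real part
of the wave function the weight $e^{-\phi(\xi)}$ and its imaginary part the weight
$e^{\phi(\xi)}$. Here $\phi$ is close to $\tau\xi$ on a large disc, with $\tau$ large,
but $\phi$ is \emph{bounded} on $\R$. Across the cut the two parts are mixed by a
rotation of angle $2\pi\alpha$. When $\sin2\pi\alpha\ne0$, this mixing yields a Carleman
estimate which gains almost one power of $\tau$.

\medskip\noindent
\underline{Step 2:} By duality we obtain a real-linear Green operator. Rotating the cut
gives a family of such operators, indexed by $t\in\R$. They take the place of Faddeev's
Green functions \cite{Fa}, but they produce solutions of polynomial growth.

\medskip\noindent
\underline{Step 3:} If the scattering matrices agree, then $V-\tilde V$ is orthogonal to
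all products of solutions of polynomial growth. This is a density argument of the kind
used in \cite{UV,GST}.

\medskip\noindent
\underline{Step 4:} We solve the two equations with fixed sources near a given point,
using the Green operators of Step 2. By Step 3, a certain pairing of these solutions is
the derivative of a bounded function of $t$. As $\tau\to\infty$, this pairing converges
uniformly in $t$ to a Cauchy transform of the difference of the potentials, which must
therefore vanish. The derivative in $t$ plays the role of the $\bar\partial$-equation in
the spectral parameter \cite{No1}. On bounded domains, a uniqueness proof based on that
equation at large frequencies was recently given by Feizmohammadi \cite{Fe}.

\medskip
Steps 1 and 2 are carried out in Section \ref{direct}, and Steps 3 and 4 in Section
\ref{inverse}. Appendix \ref{app} proves the part of the Carleman estimate which
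concerns a neighborhood of the solenoid.

\section{Direct scattering}\label{direct}

From now on $2\alpha\notin\Z$ and $V\in\mathcal C$.

\subsection{Solutions of polynomial growth}

If $u$ and $u'$ are two solutions as in Proposition \ref{stat}, Green's formula gives
\begin{equation}\label{green}
 (f,u')-(u,f')=2i\big((b_-,b_-')-(b_+,b_+')\big).
\end{equation}
The next lemma is a version of Agmon's decay argument \cite{Ag}.

\begin{lemma}\label{dense}
If $f\in L^2_{46}$ is orthogonal to all scattering solutions of $H_{\alpha,V}$, then it
is orthogonal to all regular solutions $u\in L^2_{-45}$ of $(H_{\alpha,V}-1)u=0$.
\end{lemma}

\begin{proof}
Let $v\in L^2_{-1}$ be the solution of $(H_{\alpha,V}-1)v=f$ with $b_-=0$. By
\eqref{green} it also has $b_+=0$. Multiply $v$ by a smooth radial function which
vanishes for $r\le r_1$ and equals $1$ near infinity, where $r_1$ is large. The
resulting function $v_1$ satisfies $(H_{\alpha,0}-1)v_1\in L^2_{46}$. Hence the angular
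Fourier coefficients $y_l$ of $r^{1/2}v_1$ solve
\[ -y_l''+\Big(\frac{(l-\alpha)^2-\frac14}{r^2}-1\Big)y_l=h_l,\qquad
   \sum_l\|r^{46}h_l\|^2_{L^2(dr)}<\infty .\]
Since $b_\pm=0$, variation of constants gives
$|y_l|+|y_l'|\le C_l\int_r^\infty|h_l|$. By Hardy's inequality $r^{45}y_l$ and
$r^{45}y_l'$ are in $L^2$. With $m=91$ we may therefore integrate by parts to get
\begin{multline*}
 \Re\int h_l\big(2r^m\bar y_l'+(m-2)r^{m-1}\bar y_l\big)\,dr\\
 =\int r^{m-1}\Big((2m-2)|y_l'|^2+\Big(2-\frac{(m-1)(m-2)^2}{2r^2}\Big)|y_l|^2\Big)dr .
\end{multline*}
For $r_1$ large this gives $\|r^{45}y_l\|+\|r^{45}y_l'\|\le C\|r^{46}h_l\|$, with $C$
independent of $l$. Thus $v$ and $\partial_rv$ belong to $L^2_{45}$. By elliptic
regularity $\partial_ru\in L^2_{-45}$. The boundary terms in Green's formula for $v$ and
$u$ tend to zero along a sequence of circles, so $(f,u)=0$.
\end{proof}

\subsection{Parabolic coordinates and weighted norms}\label{norms}

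Let $\zeta=\xi+i\eta=|\zeta|e^{i\vartheta}$, $\vartheta\in\R$, range over the universal
cover of $\C\setminus\{0\}$, and put $x_1+ix_2=\zeta^2/2$. To a function $u$ on $\R^2$
we associate $v=e^{-2i\alpha\vartheta}u$. It satisfies
\begin{equation}\label{twist}
 v(e^{i\pi}\zeta)=e^{-i\beta}v(\zeta),\qquad \beta=2\pi\alpha,\quad \sin\beta\ne0 .
\end{equation}
Functions with this property are called \emph{twisted}. They are determined by their
values on the half-plane $\Pi=\{|\vartheta|\le\pi/2\}$. From now on $\nabla$, $\Delta$
and Lebesgue measure refer to $(\xi,\eta)$. The operator $-|\zeta|^2(H_{\alpha,V}-1)$
becomes
\[ P_V=P-q,\qquad P=\Delta+|\zeta|^2,\qquad
   q(\zeta)=|\zeta|^2V(\zeta^2/2)=O(\jp{\zeta}^{-198}).\]
The function $u$ is regular if and only if $\nabla v$ is locally square integrable up to
the origin. Expanding \eqref{twist} in angular modes gives Hardy's inequality
$\|v/|\zeta|\|_{L^2}\le C\|\nabla v\|_{L^2}$ on each disc or annulus centered at $0$.

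The parameter $\tau$ is always large. Constants may depend on $\alpha$ and on the
potentials, but not on $\tau$ or on the rotation angle $t$ introduced below.

\begin{lemma}\label{weight}
There is a bounded odd function $\phi$ on $\R$, with $\phi''$ Lipschitz, and a number
$0<\kappa\le C\inf e^{2\phi}$, with the following properties. Put $p=\phi'$ and
$Q=p^2-p'+\xi^2$. Then $0\le p\le\tau$, we have $|\phi(\xi)-\tau\xi|\le1$ for
$|\xi|\le\tau^{1/3}$, and
\begin{equation}\label{convex}
 Q'e^{2\phi}-2\kappa\xi\ \ge\ C^{-1}\tau^{-2}\jp{\xi}e^{2\phi}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
We take $p=\sqrt{\tau^2-\xi^2}$ and round it off at the ends. Fix a smooth compactly
supported function $\gamma:[0,\infty)\to[0,1]$ which equals $1-s-s^2/4$ near $s=0$ and
satisfies $\gamma\gamma'>-1$ for $s>0$. Let $p_1=K\tau^{1/3}$, with $K$ a large
constant, and $\xi_1=\sqrt{\tau^2-p_1^2}$. Set
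\[ p(\xi)=\sqrt{\tau^2-\xi^2}\quad(|\xi|\le\xi_1),\qquad
   p(\xi)=p_1\,\gamma\big(\xi_1p_1^{-2}(|\xi|-\xi_1)\big)\quad(|\xi|\ge\xi_1),\]
and $\phi(\xi)=\int_0^\xi p$. Then $p$ is even and $C^1$, and
$\phi(\infty)-\phi(\xi_1)\le C$. Only \eqref{convex} needs a proof.

For $|\xi|<\xi_1$ we have $Q'=-p''=\tau^2/p^3\ge1/\tau$. For $\xi>\xi_1$,
\[ Q'=2(\xi-\xi_1)+\xi_1\big(2+2\gamma\gamma'-\xi_1p_1^{-3}\gamma''\big),\qquad
   \tfrac12K^{-3}\le\xi_1p_1^{-3}\le K^{-3}.\]
Near $s=0$ we have $\gamma''=-1/2$, and away from $s=0$ the function
$1+\gamma\gamma'$ has a positive lower bound. So $Q'\ge\xi/C$ for $\xi>\xi_1$, if $K$ is
large. For $\xi<-\xi_1$ we have $|Q'|\le C|\xi|$. Take $\kappa=C_1e^{-2\phi(\xi_1)}$.
If $C_1$ is large, \eqref{convex} holds for $\xi<-\xi_1$. It holds for $\xi>-\xi_1$
because $\kappa$ is exponentially small.
\end{proof}

For a twisted function $v$ we define on $\Pi$
\[ |v|_\tau^2=e^{-2\phi(\xi)}(\Re v)^2+e^{2\phi(\xi)}(\Im v)^2,\qquad
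   \|v\|_s=\big\|\jp{\zeta}^s|v|_\tau\big\|_{L^2(\Pi)} .\]
The same notation is used, componentwise, for the derivatives of $v$. Let $\Hs_s$ be the
\emph{real} Hilbert space with the norm $\|\cdot\|_s$. Since $\phi$ is bounded, for
fixed $\tau$ this norm is equivalent to that of $\jp{\zeta}^{-s}L^2$. The form
\[ \Omega(v,v')=\Im\int_\Pi\bar v\,v'=\int_\Pi(\Re v\,\Im v'-\Im v\,\Re v') \]
identifies $\Hs_{-s}$ isometrically with the dual of $\Hs_s$. The operator $P$ is
formally symmetric for $\Omega$. The rotation field
$L=\partial_\vartheta=\xi\partial_\eta-\eta\partial_\xi$ is antisymmetric, and it
commutes with $P$.

Put $\Lambda=\tau+|\zeta|$. On a disc of radius $1/\Lambda$ the weights $e^{\pm\phi}$
are constant up to bounded factors, and they are comparable to $1$ if the disc meets
$\partial\Pi$. Interior elliptic estimates for $\Re v$ and $\Im v$ on such discs give
\begin{equation}\label{ell}
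 \|\one_X\Lambda^{-j}\nabla^jv\|_s\le C\|\one_{X'}v\|_s
 +C\sum_{i<j}\|\one_{X'}\Lambda^{-i-2}\nabla^iPv\|_s .
\end{equation}
Here $X$ is a rotation invariant subset of $\{|\zeta|\ge1\}$ and $X'$ is its
$\frac12$-neighborhood. For $j=1$ and regular $v$, Caccioppoli's inequality allows $X$
to contain the origin. The factor $\jp{\zeta}^s$ may be replaced by $\jp{\xi}^s$.

We next unfold a twisted function into a single real function. Call a real function $w$
on the cover \emph{antiperiodic} if $w(e^{2\pi i}\zeta)=-w(\zeta)$. The product of two
such functions is a function on $\C$. Let $\sigma(\vartheta)$ be smooth on
$[-\pi/2,\pi/2]$, with $\sigma=\pm1$ for $\pm\vartheta\ge\pi/4$. For twisted $v$ we
define the antiperiodic function $\B v$ by
\begin{equation}\label{defB}
 \B v(\zeta)=\Im v(\zeta),\qquad
 \B v(e^{i\pi}\zeta)=-\sin\beta\,\Re v(\zeta)-\sigma\cos\beta\,\Im v(\zeta),
 \qquad\zeta\in\Pi .
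\end{equation}
By \eqref{twist}, $\B v=\Im v$ on the whole sector $|\vartheta|\le3\pi/4$, so $\B$
creates no jumps. Because $\sin\beta\neq0$, the map $\B$ is invertible. The following
properties are read off from \eqref{defB}.
\begin{itemize}
\item[(B1)] On $\Pi$, $|v|_\tau$ is comparable to
$e^{\phi(\xi)}|\B v(\zeta)|+e^{\phi(-\xi)}|\B v(e^{i\pi}\zeta)|$. Hence $\|v\|_0$ is
comparable to $\|e^{\phi}\B v\|_{L^2(\C)}$.
\item[(B2)] At every point of the cover,
\[ \B v(\zeta)\,\B v'(e^{i\pi}\zeta)-\B v(e^{i\pi}\zeta)\,\B v'(\zeta)
   =\sin\beta\,\Im(\bar vv')(\zeta).\]
Hence $\sin\beta\;\Omega(v,v')=\int_\C\B v(\zeta)\,\B v'(e^{i\pi}\zeta)$.
\item[(B3)] The maps $\B^{\pm1}$ commute with multiplication by real even functions of
$\zeta$. They commute with $P$ and $L$ up to terms in which derivatives fall on
$\sigma$. Such terms come from the sector $|\eta|\le\xi$, and they move the component of
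weight $e^{\phi}$ into the component of weight $e^{-\phi}$. In the weighted pointwise
norms, a term with $i\ge1$ derivatives on $\sigma$ therefore carries a factor
\[ C|\zeta|^{-i}e^{-2\phi(\xi)}\le C|\zeta|^{-i}e^{-\tau\min(|\zeta|,1)} .\]
\end{itemize}

\subsection{A Carleman estimate}

A \emph{test function} is a twisted function $v$ with bounded support such that
$\nabla v$ and $\Delta v$, computed on the cover, belong to $L^2(\Pi)$. It need not
vanish near the origin. We set
\[ R=\tau^{1/8},\qquad N=40,\qquad M=2N+1=81 .\]
On $|\zeta|\le8R$ the weights $e^{\phi}$ and $e^{\tau\xi}$ are comparable.

We begin with a rough estimate away from the solenoid. It is proved by a
one-dimensional energy method, in the spirit of \cite{Da}.

\begin{lemma}\label{outer}
If the test function $v$ vanishes for $|\zeta|<1$, then $\|v\|_0\le C\tau^3\|Pv\|_1$.
\end{lemma}

\begin{proof}
Let $w=\B v$ and $y=e^\phi w$. Then
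\[ e^\phi Pw=\partial_\xi^2y-2p\,\partial_\xi y+Qy+(\partial_\eta^2+\eta^2)y .\]
Quadratic expressions in $w$ are single valued and compactly supported in
$\C\setminus\{0\}$, so we can integrate by parts on $\C$. We obtain
\[ -2\int e^\phi Pw\,\partial_\xi y=\int\big(4p(\partial_\xi y)^2+Q'y^2\big),\qquad
   2\int Pw\,\partial_\xi w=-2\int\xi w^2 .\]
Add $\kappa$ times the second identity to the first. Lemma \ref{weight} gives
\[ \int\jp{\xi}e^{2\phi}w^2\le C\tau^2\int e^{2\phi}|Pw|\,(|\nabla w|+\tau|w|).\]
Put $n=\|\jp{\xi}^{1/2}v\|_0$ and $m=|\nabla v|_\tau+\tau|v|_\tau$. By (B1) and (B3),
\[ n^2\le C\tau^2\int_\Pi|Pv|_\tau\,m
   +C\tau^2e^{-\tau}\int_{|\eta|\le\xi}\jp{\zeta}^{-1}m^2 .\]
By \eqref{ell}, $\|\jp{\xi}^{1/2}\Lambda^{-1}m\|_{L^2}\le C(n+\|Pv\|_0)$. Moreover
$\Lambda\le2\tau\jp{\zeta}$, so that
$\jp{\zeta}^{-1}\le C\tau^2\jp{\xi}\Lambda^{-2}$ in the sector $|\eta|\le\xi$. Therefore
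\[ n^2\le C\tau^3\|Pv\|_1(n+\|Pv\|_0)+C\tau^4e^{-\tau}(n+\|Pv\|_0)^2 ,\]
and the lemma follows.
\end{proof}

On an annulus of radius $R$, the rotation invariance of $P$ turns the loss $\tau^3$ into
a gain, at the price of a power weight.

\begin{lemma}\label{annulus}
If the test function $v$ vanishes for $|\zeta|<2$, then
\[ \|\one_{R\le|\zeta|\le4R}\,v\|_0\le C\tau^{-2}\|Pv\|_M .\]
\end{lemma}

\begin{proof}
Let $f$ be twisted and supported in $R\le|\zeta|\le4R$, with $\|f\|_0=1$. We must
estimate $\Omega(f,v)$. We claim that
\begin{equation}\label{division}
 f=L^Nf_1+Pf_2+f_3,
\end{equation}
with twisted functions $f_1,f_2,f_3$ supported in $R/2\le|\zeta|\le8R$ such that
\[ \|\nabla^jf_1\|_0\le C_j\tau^j(\tau R)^{-N}\ \ (j\ge0),\qquad
   \|f_2\|_0\le C\tau^{-2},\qquad \|f_3\|_0\le C\tau^{-5}.\]

To see this, put $\zeta=R\zeta'$ and $h=(\tau R)^{-1}$. We have
\begin{align*}
 \mathsf P&:=\tau^{-2}e^{\tau\xi}Pe^{-\tau\xi}
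   =(h\partial_{\xi'}-1)^2+h^2\partial_{\eta'}^2+R^2\tau^{-2}|\zeta'|^2,\\
 \mathsf L&:=h\,e^{\tau\xi}Le^{-\tau\xi}
   =\xi'h\partial_{\eta'}-\eta'(h\partial_{\xi'}-1),
\end{align*}
and $R^2\tau^{-2}\le h$. The semiclassical principal symbol of $\mathsf P$ is elliptic
at infinity and vanishes only at the covectors $(0,\pm1)$. There the symbol of
$\mathsf L$ equals $\eta'\pm i\xi'$, which is not zero. Let $\chi_0$ be a smooth cutoff
supported in a small disc inside $\frac12<|\zeta'|<8$. A microlocal partition of unity
and the elliptic parametrix construction \cite[Appendix E]{DZ} give
\[ \chi_0=\mathsf L^N\mathsf A_1+\mathsf P\mathsf A_2+O_{L^2\to L^2}(h^\infty).\]
Here $\mathsf A_1$ and $\mathsf A_2$ are semiclassical pseudodifferential operators of
orders $-\infty$ and $-2$, with kernels compactly supported in the disc. Apply this to
$e^{\tau\xi}\B f$, which has a single valued branch on the disc, and sum over a finite
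partition of unity. This gives the analogue of \eqref{division} for $\B f$. Now apply
$\B^{-1}$. By (B3) the commutators with $L^N$ and $P$ contribute
$O(\tau^Ce^{-\tau})$, and we put them in $f_3$. The claim is proved.

By Lemma \ref{outer} and duality, there is a twisted function $y$ with $Py=f_1$ in
$|\zeta|>1$ and $\|y\|_{-1}\le C\tau^3(\tau R)^{-N}$. Since
$|\zeta|\Lambda\le2\tau\jp{\zeta}^2$, the estimate \eqref{ell} gives
\[ \|\one_{|\zeta|\ge2}L^Ny\|_{-M}
   \le C\tau^N\sum_{j\le N}\|\one_{|\zeta|\ge2}\Lambda^{-j}\nabla^jy\|_{-1}
   \le C\tau^3R^{-N}=C\tau^{-2}.\]
As $L$ commutes with $P$,
\[ \Omega(f,v)=\Omega(L^Ny+f_2,Pv)+\Omega(f_3,v).\]
Both terms are $O(\tau^{-2}\|Pv\|_M)$, the second one by Lemma \ref{outer}.
\end{proof}

Near the solenoid we use the following estimate, which is proved in Appendix \ref{app}.

\begin{lemma}\label{inner}
If the test function $v$ is supported in $|\zeta|\le3R$, then
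\[ \tau\|v\|_0+\|\nabla v\|_0\le CR\|Pv\|_0 .\]
\end{lemma}

We combine the three lemmas. Define the radial function
\[ \omega=\tau\ \text{ for }|\zeta|<2R,\qquad
   \omega=\tau^2\ \text{ for }2R\le|\zeta|\le3R,\qquad
   \omega=\tau^{-3}\ \text{ for }|\zeta|>3R .\]
Let $\psi_R(\zeta)=\psi(|\zeta|/R)$, where $\psi$ is smooth, equals $1$ on $[0,2]$ and
vanishes on $[3,\infty)$.

\begin{prop}\label{carleman}
For every test function $v$,
\[ \|\omega v\|_0+\|\omega\Lambda^{-1}\nabla v\|_0\le CR\|Pv\|_M .\]
\end{prop}

\begin{proof}
Let $I$ and $J$ be the values of $\tau\|\one_Xv\|_0+\|\one_X\nabla v\|_0$ for
$X=\{|\zeta|<2R\}$ and for $X=\{2R\le|\zeta|\le3R\}$, respectively. The function
$v'=(1-\psi(|\zeta|))v$ satisfies $\|Pv'\|_M\le C(\|Pv\|_M+I)$. Lemma \ref{annulus} for
$v'$, together with \eqref{ell}, and Lemma \ref{inner} for $\psi_Rv$ give
\[ \tau J\le C(\|Pv\|_M+I),\qquad I\le CR(\|Pv\|_0+J).\]
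Since $R/\tau\to0$, it follows that $I+\tau J\le CR\|Pv\|_M$. This is the required bound
on $|\zeta|\le3R$. On $|\zeta|>3R$ it follows from Lemma \ref{outer} for $v'$ and
\eqref{ell}.
\end{proof}

\subsection{Study of the Green operators}

For $t\in\R$ let $T_tv(\zeta)=v(e^{it}\zeta)$. This group acts on twisted functions,
preserves $\Omega$ and has generator $L$. We put $\|v\|_{s,t}=\|T_{-t}v\|_s$. For fixed
$\tau$ these norms on $\Hs_s$ are equivalent, uniformly in $t$.

\begin{prop}\label{greenop}
For large $\tau$ there are real-linear operators $G^V_t:\Hs_2\to\Hs_{-M}$, $t\in\R$,
such that $G_t^Vf$ is regular and $P_VG_t^Vf=f$. The map $t\mapsto G_t^Vf$ is $C^1$ with
values in $\Hs_{-M-2}$, and
\begin{equation}\label{Gest}
 \|G_t^Vf\|_{-M,t}\le CR\|\omega^{-1}f\|_{0,t},\qquad
 \|\partial_tG_t^Vf\|_{-M-2,t}\le C\tau R\|\omega^{-1}f\|_{2,t}.
\end{equation}
\end{prop}

\begin{proof}
We first take $V=0$. Let $f\in\Hs_0$. By Proposition \ref{carleman}, the functional
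$Pv\mapsto\Omega(f,v)$, with $v$ a test function, has norm at most
$CR\|\omega^{-1}f\|_0$ with respect to $\|\cdot\|_M$. Let $Gf$ be the element of
$\Hs_{-M}$ of least norm such that
\[ \Omega(Gf,Pv)=\Omega(f,v)\quad\text{for all test functions }v .\]
Then $G$ is real-linear, $\|Gf\|_{-M}$ equals the norm of the functional, and $PGf=f$.
The test functions are the elements with bounded support in the domain of the Friedrichs
Laplacian on twisted functions. Since this operator is self-adjoint, $\psi_RGf$ belongs
to its domain. So $Gf$ is regular.

We have $|Lv|_\tau\le C\tau\jp{\zeta}^2\Lambda^{-1}|\nabla v|_\tau$. Hence \eqref{ell}
and the inequality $\omega\le\tau^2$ give
$\|LGf\|_{-M-2}\le C\tau R\|\omega^{-1}f\|_0$. If $f\in\Hs_2$ has finitely many angular
modes, Proposition \ref{carleman} gives
\[ |\Omega(Lf,v)|=|\Omega(f,Lv)|\le C\tau R\|\omega^{-1}f\|_2\|Pv\|_M ,\]
and thus $\|GLf\|_{-M}\le C\tau R\|\omega^{-1}f\|_2$. Put $G_t=T_tGT_{-t}$. For such $f$
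the map $t\mapsto G_tf$ is $C^1$ in $\Hs_{-M-2}$, with derivative
$T_t(LG-GL)T_{-t}f$. By density the proposition holds for $V=0$.

For general $V$, note that $\omega^{-1}\le\tau^{-1}\jp{\zeta}^{32}$ and that $q$ is
real. Therefore
\[ \|\omega^{-1}qy\|_{2,t}\le C\tau^{-1}\|y\|_{-M-2,t},\qquad
   \|G_t(qy)\|_{-M,t}\le CR\tau^{-1}\|y\|_{-M-2,t}.\]
So the equation $y=G_t(f+qy)$ can be solved by a Neumann series, and we set $G_t^Vf=y$.
The family $G_tq$ is strongly $C^1$ on $\Hs_{-M-2}$, hence continuous in norm. It
follows that $y$ is $C^1$ in $t$, with
$\partial_ty=(1-G_tq)^{-1}(\partial_tG_t)(f+qy)$. This gives \eqref{Gest}.
\end{proof}

\section{Inverse scattering}\label{inverse}

We now prove Theorem \ref{main}. Let $V,\tilde V\in\mathcal C$ satisfy
$S_{\alpha,V}(1)=S_{\alpha,\tilde V}(1)$. Let $q,\tilde q$ be the corresponding
potentials in parabolic coordinates, and put $W=q-\tilde q$. This is a real even
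function on $\C$, and $W=O(\jp{\zeta}^{-198})$.

\subsection{First part of the proof: an orthogonality relation}

\begin{prop}\label{ortho}
If $v,\tilde v\in\Hs_{-M-2}$ are regular and $P_Vv=P_{\tilde V}\tilde v=0$, then
$\Omega(Wv,\tilde v)=0$.
\end{prop}

\begin{proof}
Let $u$ and $\tilde u$ be scattering solutions for $V$ and $\tilde V$. Then
$(H_{\alpha,\tilde V}-1)u=(\tilde V-V)u$. The right-hand side of \eqref{green} vanishes
for this pair, because the two scattering matrices are equal and unitary. Hence
\begin{equation}\label{orth}
 \int_{\R^2}(V-\tilde V)\,\bar u\,\tilde u\,dx=0 .
\end{equation}
Multiplication by $V-\tilde V$ maps $L^2_{-45}$ to $L^2_{46}$. By Lemma \ref{dense} for
$\tilde V$, the identity \eqref{orth} extends to all regular solutions
$\tilde u\in L^2_{-45}$. By Lemma \ref{dense} for $V$, it then extends to all regular
solutions $u\in L^2_{-45}$. The functions $u,\tilde u$ associated with $v,\tilde v$
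belong to $L^2_{-42}$, and $\Omega(Wv,\tilde v)$ is the imaginary part of the integral
in \eqref{orth}.
\end{proof}

\subsection{Second part of the proof: solutions with fixed sources}

Fix $c\in\C$ and a point $\zeta_0$ of the cover, with argument $\vartheta_0$. Constants
may now depend on $c$ and $\zeta_0$. For $j\in\{0,1\}$ we put
\[ \zeta_j=e^{ij\pi}\zeta_0,\quad w_j=\zeta-\zeta_j,\quad a_j=(\zeta/\zeta_j)^{3/2},
   \quad k=\tau e^{it},\quad \mu_j=e^{\Re(k\zeta_j)} .\]
Note that $\mu_0\mu_1=1$.

We need rotated unfoldings which have constant coefficients near $\zeta_0$ and
$\zeta_1$. Choose a smooth $\sigma$ on $\R$ with $\sigma=\pm1$ for
$\pm\vartheta\ge\pi/8$. Choose a smooth function $\Theta$, constant near $\vartheta_0$,
such that $\Theta(\vartheta)-\vartheta$ is $\pi$-periodic and bounded by $\pi/8$. Let
$\B_t=T_t\B T_{-t}$, where $\B$ is defined by \eqref{defB} with the function
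$\sigma(\Theta(\vartheta-t)+t)$. The coefficients of $\B_t$ are smooth in
$(t,\vartheta)$, and they do not depend on $\zeta$ in fixed neighborhoods of $\zeta_0$
and $\zeta_1$. Properties (B1)--(B3) hold for $\B_t$ and the rotated norms, uniformly in
$t$. The weight on antiperiodic functions is now comparable to $|e^{k\zeta}|$ on
$|\zeta|\le8R$. A derivative in $t$ falls only on $\sigma$. So, as in (B3), the maps
$\partial_t(\B_t^{\pm1})$ are bounded in the weighted pointwise norms.

We regard $e\in\C$ as the twisted function, defined near the points
$e^{in\pi}\zeta_0$, which equals $e$ near $\zeta_0$. Put
\[ s_j(t,e)=(\B_te)(\zeta_j).\]
These are the coordinates of $e$ in a real basis $e_0(t),e_1(t)$ of $\C$. By (B2), (B1)
and the bound on $\partial_t\B_t$,
\begin{equation}\label{basis}
 \Im(\bar e_0e_1)=\frac1{\sin\beta},\qquad
 \mu_i\,|(\partial_ts_i)(t,e_j)|\le C\mu_j\quad(i,j\in\{0,1\}).
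\end{equation}

Let $\chi$ be a real smooth radial cutoff on $\C$, equal to $1$ near $0$ and supported
in the disc of radius $|\zeta_0|/2$. Let $E_1$ be the exponential integral. We define
the antiperiodic functions
\begin{align*}
 Y_j&=\Re\Big(c\,\zeta_j\,\frac{a_je^{-kw_j}-\chi(\tau w_j)}{w_j}\Big),\\
 Z_j&=\chi(w_j)\Re E_1(kw_j)+\Re\Big(\frac{a_j-\chi(w_j)}{kw_j}\,e^{-kw_j}\Big).
\end{align*}
The terms which contain $\chi$ are defined near $\zeta_j$ and extended by
antiperiodicity. Up to a constant factor, $\Re E_1(kw)$ is Faddeev's fundamental
solution of the Laplacian.

We list the properties of these functions on one sheet over $\C\setminus\{0\}$. Recall
that $E_1(s)+\log s$ is entire, that $E_1'(s)=-e^{-s}/s$, and that
$E_1(s)=s^{-1}e^{-s}(1+O(1/s))$ for $|\arg s|\le\pi$, see \cite[Chapter 6]{NIST}. The
function $Y_j$ is smooth at $\zeta_j$, and
\[ \Delta Y_0=g,\qquad \Delta Y_1=g(e^{-i\pi}\,\cdot\,),\qquad
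   \Delta Z_j=-2\pi\delta_{\zeta_j}+r_j .\]
Here $g$ is real, smooth, supported in $|w_0|\le C/\tau$ and \emph{independent of $t$}.
The remainder
\[ r_j=[\Delta,\chi(w_j)]\Re\Big(E_1(kw_j)-\frac{e^{-kw_j}}{kw_j}\Big) \]
has fixed compact support and satisfies
$\tau|r_j|+|\partial_tr_j|\le C|e^{-kw_j}|$. Since $\partial_tk=ik$,
\begin{equation}\label{dZ}
 \partial_tZ_j=\Re\big(-ia_je^{-kw_j}\big)
 +\Re\Big(-i\,\frac{a_j-\chi(w_j)}{kw_j}\,e^{-kw_j}\Big).
\end{equation}
Outside any fixed neighborhood of $\zeta_j$ we have, for $n=0,1$,
\begin{equation}\label{size}
 |\nabla^nY_j|+\tau|\nabla^nZ_j|+\jp{\zeta}^{-1}|\nabla^n\partial_tZ_j|
 \le C(\tau+|\zeta|^{-1})^n\,\frac{|\zeta|^{3/2}}{\jp{\zeta}}\,|e^{-kw_j}| .
\end{equation}
Near $\zeta_j$, the function $|e^{kw_j}|(|Y_j|+\tau|Z_j|+|\partial_tZ_j|)$ has $L^2$
norm $O(\sqrt{\log\tau})$.

\begin{prop}\label{sol}
For large $\tau$ there are twisted functions $U(t,e)$ and $\tilde U(t,e)$ in
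$\Hs_{-M}$, real-linear in $e\in\C$ and regular at the origin, such that
\[ P_VU(t,e)=e\,g,\qquad P_{\tilde V}\tilde U(t,e)=-2\pi e\,\delta_{\zeta_0}.\]
For fixed $\tau$ and $e$, the map $t\mapsto\tilde U(t,e)$ is bounded and $C^1$ from $\R$
to $\Hs_{-M-2}$. In the norm $\|\cdot\|_{-M-2,t}$, uniformly in $t$,
\begin{align}
 U(t,e_j)&=\B_t^{-1}(\psi_RY_j)+O(\mu_j\tau^{-1/8}),\label{as1}\\
 (\partial_t\tilde U)(t,e_j)&=\B_t^{-1}\big(\psi_R\Re(-ia_je^{-kw_j})\big)
   +O(\mu_j\tau^{-1/8}).\label{as2}
\end{align}
The main terms have norms $O(\mu_j\sqrt{\log\tau})$. In \eqref{as2} the derivative is
taken with $e$ fixed, and is then evaluated at $e=e_j(t)$.
\end{prop}

\begin{proof}
Put $y_j=\B_t^{-1}(\psi_RY_j)$, $z_j=\B_t^{-1}(\psi_RZ_j)$ and
\[ f_j=P_Vy_j-e_jg,\qquad \tilde f_j=P_{\tilde V}z_j+2\pi e_j\delta_{\zeta_0}.\]
The sources cancel exactly, because $\B_t$ has constant coefficients near $\zeta_0$ and
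$\zeta_1$. We claim that
\begin{equation}\label{res}
 \|\omega^{-1}f_j\|_{0,t}+\tau\|\omega^{-1}\tilde f_j\|_{2,t}
 +\|\omega^{-1}\partial_t\tilde f_j\|_{0,t}\le C\mu_jR^6\tau^{-1}.
\end{equation}
All three functions are supported in $|\zeta|\le3R$, where $\omega^{-1}\le\tau^{-1}$.
They consist of the following terms, which we estimate by \eqref{size}, by the $L^2$
bound near $\zeta_j$, and by the identity $|e^{k\zeta}e^{-kw_j}|=\mu_j$.
\begin{itemize}
\item Multiplication by $|\zeta|^2-q$ or $|\zeta|^2-\tilde q$ contributes
$O(\mu_jR^{11/2}\tau^{-1})$ to the left-hand side of \eqref{res}.
\item The commutator $[\Delta,\psi_R]$ costs a factor $\tau$, but it is supported where
$\omega=\tau^2$. It contributes $O(\mu_jR^{5/2}\tau^{-1})$.
\item The remainder $r_j$ contributes $O(\mu_j\tau^{-1})$.
\item The commutator of $\Delta$ with $\B_t^{-1}$ vanishes near $\zeta_0$ and $\zeta_1$.
By (B3) it contributes at most $C\mu_j\tau^{-1}$ times the norm of
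\[ \jp{\zeta}^2e^{-\tau\min(|\zeta|,1)}\big(\tau|\zeta|^{1/2}+|\zeta|^{-1/2}\big) \]
in $L^2(|\zeta|\le3R)$. This norm is bounded.
\end{itemize}
This proves \eqref{res}. We now set
\begin{align*}
 U(t,e)&=\sum_js_j(t,e)\,\big(y_j-G_t^Vf_j\big),\\
 \tilde U(t,e)&=\sum_js_j(t,e)\,\big(z_j-G_t^{\tilde V}\tilde f_j\big).
\end{align*}
The equations, the boundedness and the differentiability follow from Proposition
\ref{greenop}. By \eqref{Gest} and \eqref{res}, the functions $G_t^Vf_j$,
$G_t^{\tilde V}\tilde f_j$ and $\partial_t(G_t^{\tilde V}\tilde f_j)$ have norms
$O(\mu_jR^7\tau^{-1})=O(\mu_j\tau^{-1/8})$. This gives \eqref{as1}.

Next, $z_j$ has norm $O(\mu_j\tau^{-1}\sqrt{\log\tau})$, and so does
$(\partial_t\B_t^{-1})(\psi_RZ_j)$. By \eqref{basis}, the terms in which $\partial_t$
falls on $s_0$ or $s_1$ are therefore $O(\mu_j\tau^{-1/8})$. The remaining term is
$\B_t^{-1}(\psi_R\partial_tZ_j)$, and \eqref{dZ} gives \eqref{as2}.
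\end{proof}

\subsection{Third part of the proof: conclusion}

For fixed large $\tau$ we consider the real function
\[ F(t)=\Omega\big(WU(0,1),\tilde U(t,i)\big)-\Omega\big(WU(0,i),\tilde U(t,1)\big),
   \qquad t\in\R .\]
The decay of $W$ gives
\begin{equation}\label{pair}
 |\Omega(Wv,v')|\le C\|v\|_{-M-2,t}\,\|v'\|_{-M-2,t}.
\end{equation}
By Proposition \ref{sol}, $F$ is therefore bounded and $C^1$ on $\R$.

\medskip\noindent
\underline{Step 1: a formula for $F'$.} The sources in Proposition \ref{sol} do not
depend on $t$. Hence $U(t,e)-U(0,e)$ is a regular solution of $P_Vv=0$, and
$\tilde U(t',e')-\tilde U(t,e')$ is a regular solution of $P_{\tilde V}\tilde v=0$.
Apply Proposition \ref{ortho} to this pair, divide by $t'-t$ and let $t'\to t$. We find
that $U(0,\cdot)$ may be replaced by $U(t,\cdot)$ in the expression for $F'(t)$. Thus
\[ F'(t)=b(1,i)-b(i,1),\qquad
   b(e,e'):=\Omega\big(WU(t,e),\partial_t\tilde U(t,e')\big).\]
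The form $b$ is real bilinear. By the first identity in \eqref{basis},
\begin{equation}\label{Fprime}
 F'(t)=\sin\beta\,\big(b(e_0,e_1)-b(e_1,e_0)\big).
\end{equation}

\medskip\noindent
\underline{Step 2: the limit of $F'$ as $\tau\to\infty$.} Insert \eqref{as1} and
\eqref{as2} in \eqref{Fprime}. Since $\mu_0\mu_1=1$, the error terms are
$O(\tau^{-1/8}\sqrt{\log\tau})$ by \eqref{pair}. We compute the main terms with (B2) and
the relations
\[ a_1(e^{i\pi}\zeta)=a_0(\zeta),\qquad a_0(e^{i\pi}\zeta)=-a_1(\zeta),\qquad
   w_{1-j}(e^{i\pi}\zeta)=-w_j(\zeta).\]
The minus sign in the second relation cancels the one in \eqref{Fprime}. Uniformly in
$t$, we get
\[ F'(t)=\sum_{j=0}^1\int_\C W\psi_R^2\,Y_j\,\Re\big(-ia_je^{kw_j}\big)\,d\xi\,d\eta
   +o(1).\]
The term of $Y_j$ which contains $\chi(\tau w_j)$ contributes $O(1/\tau)$. For the other
term we use
\[ 2\Re\Big(\frac{c\zeta_ja_je^{-kw_j}}{w_j}\Big)\Re\big(-ia_je^{kw_j}\big)
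   =\Re\Big(\frac{-ic\zeta_ja_j^2}{w_j}\Big)
   +\Re\Big(\frac{ic\zeta_j|a_j|^2}{w_j}\,e^{-2i\Im(kw_j)}\Big).\]
The function $W|a_j|^2/w_j$ is integrable, so we may replace $\psi_R^2$ by $1$. The
oscillating term then tends to $0$ as $|k|\to\infty$, by the Riemann--Lebesgue lemma.
Since $W$ is even, $j=0$ and $j=1$ give the same contribution. We conclude that
$F'(t)\to\ell$ uniformly in $t\in\R$, where
\[ \ell=\Re\Big(-\frac{ic}{\zeta_0^2}
   \int_\C\frac{\zeta^3W(\zeta)}{\zeta-\zeta_0}\,d\xi\,d\eta\Big).\]

\medskip\noindent
\underline{Step 3: end of the proof.} Suppose that $\ell\neq0$, and fix $\tau$ so large
that $|F'(t)-\ell|\le|\ell|/2$ for all $t$. Then $F$ is unbounded, which is a
contradiction. So $\ell=0$ for every $c$ and every $\zeta_0$. This means that the Cauchy
transform of the bounded integrable function $\zeta^3W$ vanishes on
$\C\setminus\{0\}$. Applying $\partial/\partial\bar\zeta_0$, we get $W=0$. Hence
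$V=\tilde V$ almost everywhere, and Theorem \ref{main} is proved. \qed

\appendix

\section{Estimates near the solenoid}\label{app}

\subsection{A matrix of Bessel functions}

Since $\sin\beta\ne0$, there is a real number $\nu$ with $0<|\nu|<1$ and
$e^{i\pi\nu}=-e^{-i\beta}$. In terms of modified Bessel functions we define on the cover
\[ \Psi_1=\frac{I_\nu+I_{-\nu}}2,\qquad
   \Psi_2=\frac{I_\nu-I_{-\nu}}{2i}=\frac{i\sin\pi\nu}{\pi}K_\nu,\qquad
   \Psi(\zeta)=\begin{pmatrix}\Psi_1(\zeta)&\zeta\Psi_1'(\zeta)\\
   \Psi_2(\zeta)&\zeta\Psi_2'(\zeta)\end{pmatrix}.\]
This is a variant of the Bessel parametrix of Riemann--Hilbert analysis \cite{KMVV}. We
use the following facts from \cite[Chapter 10]{NIST}. By the Wronskian formula,
$\det\Psi$ is a nonzero constant. Next,
$I_{\pm\nu}(e^{i\pi}\zeta)=e^{\pm i\pi\nu}I_{\pm\nu}(\zeta)$. Finally, put
$m(\zeta)=|\zeta|^{-|\nu|}$ for $|\zeta|\le1$ and $m(\zeta)=|\zeta|^{-1/2}$ for
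$|\zeta|\ge1$. Then on $\Pi$
\[ e^{-\xi}|\Psi_1|+e^{\xi}|\Psi_2|\le Cm,\qquad
   e^{-\xi}|\zeta\Psi_1'|+e^{\xi}|\zeta\Psi_2'|\le C\jp{\zeta}m .\]
The matrix $\hat\Psi=\operatorname{diag}(e^{-\xi},e^{\xi})\Psi$ has the same determinant
as $\Psi$. Hence, for $\zeta,\zeta'\in\Pi$,
\begin{equation}\label{kernel}
 |\hat\Psi(\zeta)\hat\Psi(\zeta')^{-1}|
 \le Cm(\zeta)m(\zeta')\big(\jp{\zeta}+\jp{\zeta'}\big).
\end{equation}

\subsection{Proof of Lemma \ref{inner}}

On the support of $v$ we may replace $\phi$ by $\tau\xi$. Since $R^3/\tau\to0$, we may
also replace $P$ by $\Delta$. After the dilation $\zeta\mapsto\tau\zeta$, it suffices to
prove that
\begin{equation}\label{scaled}
 \|v\|+\|\nabla v\|\le CT\|\Delta v\|
\end{equation}
for test functions supported in $|\zeta|\le T$, where $T\ge2$. Here $v=v_1+iv_2$ with
$v_1,v_2$ real, and $\|v\|^2=\int_\Pi(e^{-2\xi}v_1^2+e^{2\xi}v_2^2)$.

\medskip\noindent
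\underline{Estimate of $\nabla v$.} Under $\zeta\mapsto e^{i\pi}\zeta$ the functions
$\partial_\zeta v$ and $\partial_\zeta\bar v$ are multiplied by $e^{i\pi\nu}$ and
$e^{-i\pi\nu}$, like $I_\nu$ and $I_{-\nu}$. It follows that
\[ h=\Psi^{-1}\begin{pmatrix}\partial_\zeta v_1\\ \partial_\zeta v_2\end{pmatrix}
   \quad\text{is an even function on }\C,\qquad
   \partial_{\bar\zeta}h=\frac14\Psi^{-1}
   \begin{pmatrix}\Delta v_1\\ \Delta v_2\end{pmatrix}\quad(\zeta\ne0).\]
Both functions are integrable, because $|\nu|<1$. The Cauchy formula for even functions
gives
\[ h(\zeta)=\frac2\pi\int_\Pi
   \frac{\zeta'\,\partial_{\bar\zeta}h(\zeta')}{\zeta^2-\zeta'^2}\,d\xi'\,d\eta' .\]
The origin does not contribute: a radial cutoff at $|\zeta'|\sim\varepsilon$ produces an
error $O(\int_{|\zeta'|\le2\varepsilon}|h|)$, which tends to $0$. We have
\[ \frac1{|\zeta^2-\zeta'^2|}\le\frac1{|\zeta|+|\zeta'|}
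   \sum_\pm\frac1{|\zeta\pm\zeta'|},\qquad
   |\zeta'|\,m(\zeta')\le T^{1/2}\quad(|\zeta'|\le T).\]
By \eqref{kernel}, for $|\zeta|\ge1$ the kernel which expresses the weighted gradient
of $v$ in terms of the weighted Laplacian is bounded by
\[ CT^{1/2}|\zeta|^{-1/2}\sum_\pm|\zeta\pm\zeta'|^{-1}.\]
On the unit disc, convolution with $1/|\zeta|$ maps $L^2$ to $L^6$, and
$|\zeta|^{-1/2}\in L^3$. By scaling, the kernel above defines an operator of norm $O(T)$
on $L^2(|\zeta|\le T)$. This bounds $\|\one_{|\zeta|\ge1}\nabla v\|$ by
$CT\|\Delta v\|$. On $|\zeta|\le2$ the weights are comparable to $1$, and the
inequalities of Caccioppoli and Hardy give
\[ \|\one_{|\zeta|\le1}\nabla v\|
   \le C\|\Delta v\|+C\|\one_{1\le|\zeta|\le2}\nabla v\| .\]
Hence $\|\nabla v\|\le CT\|\Delta v\|$.

\medskip\noindent
\underline{Estimate of $v$.} For fixed $\eta\neq0$, integration by parts on $\xi>0$
gives
\begin{align*}
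 v_2(0,\eta)^2+\int_0^\infty e^{2\xi}v_2^2\,d\xi
   &\le\int_0^\infty e^{2\xi}(\partial_\xi v_2)^2\,d\xi,\\
 \int_0^\infty e^{-2\xi}v_1^2\,d\xi
   &\le v_1(0,\eta)^2+\int_0^\infty e^{-2\xi}(\partial_\xi v_1)^2\,d\xi .
\end{align*}
On the boundary of $\Pi$, the relation \eqref{twist} implies
\[ |\sin\beta|\,|v_1(0,\eta)|\le|v_2(0,\eta)|+|v_2(0,-\eta)| .\]
Integrating in $\eta$, we obtain $\|v\|\le C\|\nabla v\|$. This proves \eqref{scaled}.
\qed

\end{document}
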